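\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dn}[1]{\left\Vert \D(R\Omega-x)\right\Vert_{L^{#1}(\T^{d})}}
\allowdisplaybreaks

\begin{document}

\title[Lattice points in translated balls]{Logarithmic lower bounds for the discrepancy of lattice points in translated balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Improving a theorem of Konyagin, Skriganov and Sobolev, we show that for every lattice in $\R^d$ the mean discrepancy of the translates of a ball of radius $R$ falls below $R^{(d-1)/2}$ by at most a power of $\log R$. A loss of this kind is known to occur when $d\equiv1\pmod 4$. The estimate extends to analytic convex bodies with positive curvature, but not to smooth ones.
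\end{abstract}

\maketitle

This paper is about how close to a constant the number of lattice points in a large ball can be, as a function of the centre. More generally, let $\Omega\subset\R^d$, $d\geqslant2$, be a convex body. The discrepancy of $R\Omega-x$ is periodic in $x$, and in $L^2(\T^d)$ one has
\[
\D(R\Omega-x)=\sum_{k\in\Z^d}\chi_{R\Omega-x}(k)-R^d|\Omega|
=\sum_{n\in\Z^d\setminus\{0\}}R^d\widehat{\chi_\Omega}(Rn)e^{2\pi in\cdot x}.
\]
After a linear change of variables, a ball and an arbitrary lattice become an ellipsoid and the lattice $\Z^d$.

If the boundary of $\Omega$ is smooth with positive Gaussian curvature, an argument of Kendall \cite{K} based on Parseval's identity gives
\[
\Dn{2}\leqslant CR^{(d-1)/2}.
\]

Estimates from below measure the overlap of the spectral bands of periodic operators. In their work on the Bethe--Sommerfeld conjecture, Parnovski and Sobolev \cite{PS} proved that for ellipsoids Kendall's estimate can be reversed, even in $L^1$, when $d\not\equiv1\pmod4$. They also discovered that the remaining dimensions are exceptional: If $d\equiv1\pmod4$ and $\varepsilon>0$, then along a sequence of radii tending to infinity
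\[
\Dn{2}\leqslant CR^{(d-1)/2}\log^{-1/(2d)+\varepsilon}(R).
\]
Brandolini, Colzani, Gigante and Travaglini \cite[Theorem 5]{BCGT} showed that, among smooth bodies with positive curvature, the exceptional ones are exactly the symmetric bodies in these dimensions, and they sharpened the last factor to $(\log R/\log\log R)^{-1/(2d)}$. Similar phenomena occur for annuli \cite{PSi} and for polygons \cite{TT}.

In the exceptional dimensions the lower bound in \cite{PS} is $cR^{(d-1)/2-\varepsilon}$. Konyagin, Skriganov and Sobolev \cite{KSS} improved it, again for ellipsoids, to
\[
\Dn{1}\geqslant cR^{(d-1)/2}\exp\left(-C(\log\log R)^4\right).
\]
As far as we know this is the best estimate available, and it leaves open whether the loss can exceed every power of $\log R$. Here we show that it cannot. For every convex body with analytic boundary and positive curvature, and every large $R$,
\begin{align*}
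\Dn{2}&\geqslant cR^{(d-1)/2}\log^{-2}(R),\\
\Dn{1}&\geqslant cR^{(d-1)/2}\log^{-d-2}(R).
\end{align*}
See Theorem \ref{Main}. We do not determine the best exponent for the ball. For the lattice $\Z^d$ and the $L^2$ norm we place it between $1/4$ and $3/2$, in every exceptional dimension.

The problem reduces to showing that an analytic function of size $R$ cannot be close to an integer at $C\log^2(R)$ consecutive integers. As in \cite{PS}, we apply a difference operator to the function. Our operator has coefficients in $\{-1,0,1\}$ and is found by the pigeonhole principle, in the manner of Bloch and P\'olya \cite{BP} and of the partial colouring method of Beck \cite{B} and Spencer \cite{Sp}. It makes the function small far from the origin. Since the values are almost integers, this smallness propagates towards the origin, until it contradicts an estimate of Borwein and Erd\'elyi \cite{BE}. Deducing rigidity from almost integer values is an idea that goes back to Pisot \cite{Pi}.

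In what follows $\Vert t\Vert$ is the distance from the real number $t$ to $\Z$. The letters $c$ and $C$ denote positive constants that may change from line to line. Up to and including Theorem \ref{Dioph} they are absolute, and afterwards they may depend on the body.

The first lemma is a variant of the estimate in \cite{BE} for polynomials with bounded coefficients near the point $1$. We include the short proof.

\begin{lemma}\label{Littlewood}
Let $H$ be a positive integer, let $b=(b_0,\dots,b_{H-1})\in\{-1,0,1\}^H$ be nonzero, and let $E(s)=\sum_jb_je^{-js}$. Then the mean value of $\log|E(s)|$ on the circle $|s|=2H^{-1/2}$ is at least $-C\sqrt H$.
\end{lemma}

\begin{proof}
Put $r=H^{-1/2}$ and write $\sum_jb_j\zeta^j=\zeta^lQ(\zeta)$, with $0\leqslant l<H$ and $|Q(0)|=1$. On the circle $\zeta(t)=\frac14+\frac34e^{it}$, $|t|\leqslant\pi$, we have $1-|\zeta|^2=\frac38(1-\cos t)$. Hence
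\[
|Q(\zeta(t))|\leqslant\frac1{1-|\zeta(t)|}\leqslant\frac{27}{t^2}.
\]
The Poisson kernel of this circle at the origin lies between $1/2$ and $2$. Let $\mu$ be the maximum of $|Q(\zeta(t))|$ for $|t|\leqslant r/2$. If $\mu\leqslant1$, the subharmonicity of $\log|Q|$ gives
\[
0=\log|Q(0)|\leqslant\frac r{4\pi}\log\mu+\frac1\pi\int_{-\pi}^{\pi}\log\frac{27}{t^2}\,dt.
\]
In any case $\mu\geqslant e^{-C\sqrt H}$. The maximum is attained at a point $\zeta$ with $|\zeta-1|\leqslant3r/8$, so that $\zeta=e^{-s_0}$ with $|s_0|\leqslant r$. Since $|\zeta^l|\geqslant e^{-\sqrt H}$, we obtain $|E(s_0)|\geqslant e^{-C\sqrt H}$.

For $|s|\leqslant2r$ we have $|E(s)|\leqslant He^{2\sqrt H}\leqslant e^{3\sqrt H}$. Thus $U=3\sqrt H-\log|E|$ is superharmonic and nonnegative in this disc. The Poisson kernel of the disc at $s_0$ is at least $1/3$. Therefore the mean value of $U$ on $|s|=2r$ is at most $3U(s_0)\leqslant C\sqrt H$.
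\end{proof}

We shall apply difference operators to functions of the form $x^{-a}u(1/x)$. Here $a\in\{1,-1/2\}$, and $u$ is holomorphic in the disc $|z|<1/H$, real on the real axis, with $u(0)=1$ and $|u|\leqslant2$. For $b\in\{-1,0,1\}^H$ define
\[
G_b(z)=\sum_{j=0}^{H-1}b_j(1+jz)^{-a}u\left(\frac z{1+jz}\right)=\sum_{k=0}^{\infty}\gamma_k(b)z^k.
\]
If $|z|\leqslant1/(2H)$, then $|jz|<1/2$ and $|z/(1+jz)|<1/H$. Hence $G_b$ is holomorphic near this closed disc, and there
\begin{equation}\label{Cauchy}
|G_b(z)|\leqslant4H,\qquad|\gamma_k(b)|\leqslant4H(2H)^k.
\end{equation}
The coefficients $\gamma_k(b)$ are real and linear in $b$. Moreover, for $x\geqslant2H$,
\begin{equation}\label{Difference}
\sum_{j=0}^{H-1}b_j(x+j)^{-a}u\left(\frac1{x+j}\right)=x^{-a}G_b\left(\frac1x\right).
\end{equation}
The next lemma limits the cancellation in this sum.

\begin{lemma}\label{Zero}
There is an absolute constant $C_1$ such that, if $b\neq0$ and $X\geqslant4H$, then
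\[
\max_{X\leqslant x\leqslant2X}|G_b(1/x)|\geqslant\exp\left(-C_1\sqrt H\log(X/H)\right).
\]
\end{lemma}

\begin{proof}
Denote the maximum by $4H\delta$, so that $\delta\leqslant1$. Apply the two constants theorem (see \cite[\S4.3]{R}) in the disc $|z|<2/X$ slit along the segment $[1/(2X),1/X]$. By scale invariance, there is an absolute $\theta\in(0,1)$ such that $|G_b(z)|\leqslant4H\delta^\theta$ for $|z|\leqslant1/X$. Hence $|\gamma_k(b)|\leqslant4H\delta^\theta X^k$. Let $\tau=1/\log(X/H)\in(0,1)$. A geometric mean of the last estimate and \eqref{Cauchy} gives
\[
|\gamma_k(b)|\leqslant4H\left(\delta^\theta X^k\right)^\tau(2H)^{k(1-\tau)}\leqslant4H\delta^{\theta\tau}(6H)^k.
\]

Let $(a)_k=a(a+1)\cdots(a+k-1)$, with $(a)_0=1$. Since $|a+i|\geqslant(i+1)/4$ for every integer $i\geqslant0$, we have $|(a)_k|\geqslant4^{-k}k!$. Write $u(z)=\sum_ku_kz^k$ and consider the entire functions
\[
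\Psi(s)=\sum_{k=0}^\infty\frac{\gamma_k(b)}{(a)_k}s^k,\qquad\psi(s)=\sum_{k=0}^\infty\frac{u_k}{(a)_k}s^k.
\]
Then $\psi(0)=1$ and
\begin{equation}\label{Borel}
|\Psi(s)|\leqslant4H\delta^{\theta\tau}e^{24H|s|}.
\end{equation}
On the other hand, by the binomial series,
\[
G_b(z)=\sum_{j,k}b_ju_kz^k(1+jz)^{-a-k}=\sum_{j,k,l}b_ju_k\frac{(a+k)_l}{l!}(-j)^lz^{k+l}.
\]
Since $(a)_{k+l}=(a)_k(a+k)_l$, it follows that $\Psi=\psi E$, with $E$ as in Lemma \ref{Littlewood}. On the circle $|s|=2H^{-1/2}$ the mean value of $\log|\psi|$ is at least $\log|\psi(0)|=0$. Hence the mean value of $\log|\Psi|$ is at least $-C\sqrt H$. A comparison with \eqref{Borel} gives $\delta^{\theta\tau}\geqslant e^{-C\sqrt H}$, and the lemma follows.
\end{proof}

The following lemma says that an almost integer valued function which is small on an interval remains small on a much longer range.

\begin{lemma}\label{Propagation}
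Let $L\geqslant3$ and $X_1\geqslant X_0=3200L^2$. Let $g$ be holomorphic in a neighbourhood of the union of the discs $|z-x|\leqslant x/2$, $X_0\leqslant x\leqslant2X_1$. Assume that $|g|\leqslant e^{3L}$ on these discs, that $g$ is real on the real axis, and that
\begin{gather*}
|g(x)|<1/2\quad\text{for every real }x\in[X_1,2X_1],\\
\Vert g(n)\Vert<1/4\quad\text{for every integer }n\in[X_0,X_1+1].
\end{gather*}
Then $|g(x)|<1/2$ for every $x\in[X_0,2X_1]$.
\end{lemma}

\begin{proof}
Otherwise, let $y$ be the largest point of $[X_0,2X_1]$ with $|g(y)|\geqslant1/2$. Then $y<X_1$, $|g(y)|=1/2$, and $|g|\leqslant1/2$ on $I=[y,5y/4]$. Let $P$ be the Taylor polynomial of $g$ at $y$ of degree $k=\lceil6L\rceil\leqslant7L$. By Cauchy's estimates, on $I$ we have
\[
|g-P|\leqslant e^{3L}2^{-k}\leqslant e^{-L}.
\]
In particular $|P|\leqslant1$ on $I$, and Markov's inequality gives $|P'|\leqslant2k^2/|I|\leqslant392L^2/X_0\leqslant1/8$ on $I$. Hence the integer $n=\lceil y\rceil\in I$ satisfies
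\[
|g(n)-g(y)|\leqslant\frac18+2e^{-L}\leqslant\frac14.
\]
Then $1/4\leqslant|g(n)|\leqslant1/2$, which contradicts $\Vert g(n)\Vert<1/4$.
\end{proof}

Our first result contains all the arithmetic that we need.

\begin{theorem}\label{Dioph}
There exist absolute positive constants $\eta<1$, $\kappa$, $A$ and $L_0$ with the following property. Let $L\geqslant L_0$, $e^L\leqslant T\leqslant e^{2L}$, $\alpha,\beta\in\R$ and $a\in\{1,-1/2\}$. Let $u$ be holomorphic in the disc $|z|<1/(\eta L^2)$, real on the real axis, with $u(0)=1$ and $|u|\leqslant2$. If
\[
f(x)=\alpha x+\beta+Tx^{-a}u(1/x),
\]
then
\[
\sum_{L^2\leqslant n\leqslant AL^2}\Vert f(n)\Vert^2\geqslant\kappa.
\]
\end{theorem}

\begin{proof}
We first fix the constants. With $C_1$ as in Lemma \ref{Zero}, choose $\eta\in(0,1)$ such that
\begin{equation}\label{eta}
C_1\sqrt{2\eta}\log(3200/\eta)\leqslant1/2.
\end{equation}
Put $\lambda=100/\eta$ and $A=3200e^\lambda+2$. Choose $\mu$ large, and then $\kappa$ small, so that
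\begin{equation}\label{kappa}
\Big(\sum_{y\in\Z}e^{-\mu y^2}\Big)^{A/\eta}\leqslant2^{1/8},\qquad e^{128\mu\kappa}\leqslant2^{1/8}.
\end{equation}
Let $L$ be large in terms of these constants, and set
\[
H=\lceil\eta L^2\rceil\leqslant2\eta L^2,\qquad X_0=3200L^2,\qquad X_1=e^\lambda X_0,\qquad K=\lceil3L/\lambda\rceil\leqslant4L/\lambda.
\]
Let $J=\Z\cap[X_0,X_1+1]$. This set has at most $AH/\eta$ elements, and $L^2\leqslant n+j\leqslant AL^2$ whenever $n\in J$ and $0\leqslant j<H$.

Assume that the sum in the statement is less than $\kappa$. Write $f(n)\equiv e_n\pmod1$ with $|e_n|=\Vert f(n)\Vert$. For $\varepsilon=(\varepsilon_0,\dots,\varepsilon_{H-1})\in\{-1,1\}^H$ and $n\in J$ let
\[
Y_n(\varepsilon)=\sum_{j=0}^{H-1}\varepsilon_je_{n+j}.
\]
The average over $\varepsilon$ of $\sum_{n\in J}Y_n(\varepsilon)^2$ is $\sum_j\sum_{n\in J}e_{n+j}^2\leqslant\kappa H$. Hence at least $2^{H-1}$ vectors $\varepsilon$ satisfy $\sum_{n\in J}Y_n(\varepsilon)^2\leqslant2\kappa H$. To each of them we attach three pieces of data.

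(i) The integers $\sum_j\varepsilon_j$ and $\sum_jj\varepsilon_j$. There are at most $9H^3$ possibilities.

(ii) For $0\leqslant k<K$, the integer part of $e^{3L}\gamma_k(\varepsilon)/(4H(2H)^k)$. By \eqref{Cauchy}, the number of possibilities is at most
\[
\left(3e^{3L}\right)^K\leqslant e^{16L^2/\lambda}\leqslant e^{0.16H}\leqslant2^{H/4}.
\]

(iii) For $n\in J$, an integer $y_n$ nearest to $4Y_n(\varepsilon)$. Since $|y_n|\leqslant8|Y_n(\varepsilon)|$, we have $\sum_{n\in J}y_n^2\leqslant128\kappa H$. By \eqref{kappa}, the number of possibilities is at most
\[
\sum_{(y_n)\in\Z^J}\exp\Big(128\mu\kappa H-\mu\sum_{n\in J}y_n^2\Big)\leqslant2^{H/4}.
\]

Since $9H^32^{H/2}<2^{H-1}$, two distinct vectors $\varepsilon$ and $\varepsilon'$ have the same data. Let $b=(\varepsilon-\varepsilon')/2$, a nonzero element of $\{-1,0,1\}^H$, and define
\[
g(z)=Tz^{-a}G_b(1/z)\qquad(\operatorname{Re}z>0,\ |z|>2H).
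\]
We check that $g$ satisfies the assumptions of Lemma \ref{Propagation}. On the discs in that lemma $2H<|z|\leqslant3X_1$, and by \eqref{Cauchy}
\[
|g(z)|\leqslant4H\sqrt{3X_1}\,e^{2L}\leqslant e^{3L}.
\]
By (i) the linear part of $f$ cancels, and \eqref{Difference} gives $g(n)=\sum_jb_jf(n+j)$. Hence, by (iii),
\[
\Vert g(n)\Vert\leqslant\frac12\left|Y_n(\varepsilon)-Y_n(\varepsilon')\right|\leqslant\frac18\qquad(n\in J).
\]
By (ii), $|\gamma_k(b)|\leqslant e^{-3L}4H(2H)^k$ for $k<K$. If $X_1\leqslant x\leqslant2X_1$, then $2H/x\leqslant e^{-\lambda}$, and
\[
|G_b(1/x)|\leqslant4H\Big(e^{-3L}\sum_{k<K}e^{-\lambda k}+\sum_{k\geqslant K}e^{-\lambda k}\Big)\leqslant16He^{-3L}.
\]
Therefore $|g(x)|\leqslant16H\sqrt{2X_1}\,e^{-L}<1/2$ on $[X_1,2X_1]$.

Lemma \ref{Propagation} now shows that $|g|<1/2$ on $[X_0,2X_0]$, so that
\[
\max_{X_0\leqslant x\leqslant2X_0}|G_b(1/x)|\leqslant X_0e^{-L}<e^{-L/2}.
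\]
But $4\leqslant X_0/H\leqslant3200/\eta$, and by Lemma \ref{Zero} and \eqref{eta} this maximum is at least $e^{-L/2}$. This contradiction proves the theorem.
\end{proof}

In order to apply this theorem, we recall some facts on convex bodies; see \cite[\S2.5]{Sch}. Assume that $\partial\Omega$ is smooth with positive Gaussian curvature. For $\xi\neq0$ let $\sigma(\xi)$ be the point of $\partial\Omega$ at which $\xi$ is an outer normal, and let $\mathcal K(\xi)$ be the curvature at that point. The support function and the width function of $\Omega$ are
\[
h(\xi)=\xi\cdot\sigma(\xi),\qquad W(\xi)=h(\xi)+h(-\xi).
\]
They are positively homogeneous of degree one, and their Hessians at $\xi$ are positive definite on $\xi^\perp$. If $\partial\Omega$ is real analytic, so are $h$ and $W$ on $\R^d\setminus\{0\}$.

\begin{corollary}\label{Width}
Let $\Omega\subset\R^d$, $d\geqslant2$, be a convex body with real analytic boundary and positive Gaussian curvature. The following hold for every sufficiently large $R$ and every real $\beta$.

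\textbf{(1)} We have
\[
\sum_{n\in\Z^d\setminus\{0\}}|n|^{-d-1}\Vert RW(n)-\beta\Vert^2\geqslant c\log^{-4}(R).
\]

\textbf{(2)} There is $n\in\Z^d$ with $0<|n|\leqslant C\log^2(R)$ and $\Vert RW(n)-\beta\Vert\geqslant c\log^{-1}(R)$.

\textbf{(3)} If $\Omega$ is the unit ball and $d\geqslant5$, then (1) holds with $\log^{-3}(R)$ in place of $\log^{-4}(R)$, and (2) holds with $0<|n|\leqslant C\log(R)$.
\end{corollary}

\begin{proof}
Let $L=\frac23\log R$. The function $w(y)=W(1,y)$, $y\in\R^{d-1}$, extends holomorphically to a neighbourhood of the origin, and its Hessian at the origin is positive definite. Hence there is $\rho>0$ such that, for every unit vector $\vartheta\in\R^{d-1}$ and every complex $z$ with $|z|<\rho$,
\[
w(z\vartheta)=w(0)+z\,\vartheta\cdot\nabla w(0)+q(\vartheta)z^2u_\vartheta(z),
\]
where $c\leqslant q(\vartheta)\leqslant C$, and $u_\vartheta$ is holomorphic, real on the real axis, with $u_\vartheta(0)=1$ and $|u_\vartheta|\leqslant2$. Let $m\in\Z^{d-1}$ with $0<|m|\leqslant\rho\eta L^2$, and let $\vartheta=m/|m|$. For $x\geqslant L^2$,
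\[
RW(x,m)=Rxw(m/x)=Rw(0)x+Rm\cdot\nabla w(0)+Rq(\vartheta)|m|^2x^{-1}u_\vartheta(|m|/x).
\]
For large $R$ the number $T=Rq(\vartheta)|m|^2$ lies between $e^L=R^{2/3}$ and $e^{2L}=R^{4/3}$. Theorem \ref{Dioph}, with $a=1$ and $u(z)=u_\vartheta(|m|z)$, gives
\[
\sum_{L^2\leqslant k\leqslant AL^2}\Vert RW(k,m)-\beta\Vert^2\geqslant\kappa.
\]
All the points $n=(k,m)$ satisfy $|n|\leqslant CL^2$, and there are at least $cL^{2(d-1)}$ choices of $m$. Summing over $m$ we obtain (1). Taking the largest term for a single $m$ we obtain (2).

For the unit ball $W(n)=2|n|$. Theorem \ref{Dioph}, with $a=-1/2$, $u=1$ and $T=2R$, gives
\[
\sum_{L^2\leqslant k\leqslant AL^2}\Vert2R\sqrt k-\beta\Vert^2\geqslant\kappa.
\]
If $d\geqslant5$, for every positive integer $k$ there are at least $ck^{d/2-1}$ points $n\in\Z^d$ with $|n|^2=k$ (see \cite{G}). Their total weight in (1) is at least $ck^{-3/2}$, and (3) follows.
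\end{proof}

The width function enters the Fourier coefficients of the discrepancy through the following classical formula.

\begin{theorem}\label{Asymptotic}
If $\partial\Omega$ is smooth with positive Gaussian curvature, then for $|\xi|\geqslant1$
\begin{align*}
\widehat{\chi_\Omega}(\xi)={}&\frac i{2\pi}|\xi|^{-\frac{d+1}2}\left[\mathcal K(\xi)^{-\frac12}e^{-2\pi i\left(h(\xi)-\frac{d-1}8\right)}-\mathcal K(-\xi)^{-\frac12}e^{2\pi i\left(h(-\xi)-\frac{d-1}8\right)}\right]\\
&+O\left(|\xi|^{-\frac{d+3}2}\right).
\end{align*}
\end{theorem}

\begin{proof}
See \cite{He} or \cite{Hl}.
\end{proof}

We can now prove our main result. It applies in particular to all ellipsoids, that is, to balls and arbitrary lattices.

\begin{theorem}\label{Main}
Let $\Omega\subset\R^d$, $d\geqslant2$, be a convex body with real analytic boundary and positive Gaussian curvature. There exists $c>0$ such that the following hold for every sufficiently large $R$.

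\textbf{(1)} If $p\geqslant2$, then
\[
\Dn{p}\geqslant cR^{(d-1)/2}\log^{-2}(R).
\]

\textbf{(2)} If $p\geqslant1$, then
\[
\Dn{p}\geqslant cR^{(d-1)/2}\log^{-d-2}(R).
\]

\textbf{(3)} If $\Omega$ is the unit ball and $d\geqslant5$, then (1) holds with $\log^{-3/2}(R)$ and (2) holds with $\log^{-(d+3)/2}(R)$.
\end{theorem}

\begin{proof}
Let $\beta=(d-1)/4$. For positive $r_1,r_2$ and real $t$,
\[
\left|r_1-r_2e^{2\pi it}\right|^2=(r_1-r_2)^2+4r_1r_2\sin^2(\pi t),
\]
and $2\Vert t\Vert\leqslant|\sin(\pi t)|\leqslant\pi\Vert t\Vert$. Hence, by Theorem \ref{Asymptotic},
\begin{equation}\label{Coefficient}
\left|R^d\widehat{\chi_\Omega}(Rn)\right|\geqslant R^{\frac{d-1}2}|n|^{-\frac{d+1}2}\left(c\Vert RW(n)-\beta\Vert-CR^{-1}\right).
\end{equation}
By Parseval's identity,
\begin{equation}\label{Below}
R^{1-d}\Dn{2}^2\geqslant c\sum_{n\neq0}|n|^{-d-1}\Vert RW(n)-\beta\Vert^2-CR^{-2}.
\end{equation}
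Point (1) follows from \eqref{Below} and Corollary \ref{Width} (1). The $L^1$ norm is at least as large as every Fourier coefficient, so point (2) follows from \eqref{Coefficient} with the vector $n$ of Corollary \ref{Width} (2). Point (3) follows in the same way from Corollary \ref{Width} (3).
\end{proof}

The next result goes in the opposite direction. Its first point refines the upper bounds of \cite{PS} and \cite{BCGT}, and like them it relies on Dirichlet's box principle. The second point shows that the exponent $1/(2d)$ is the exact one for some analytic bodies, although by the first point it is not for the ball. The third point shows that Theorem \ref{Main} is false for smooth bodies.

\begin{theorem}\label{Above}
Let $d\geqslant5$ and $d\equiv1\pmod4$. Consider convex bodies $\Omega\subset\R^d$, symmetric about the origin, with smooth boundary and positive Gaussian curvature, and set
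\[
\Delta(R)=R^{-(d-1)/2}\Dn{2}.
\]

\textbf{(1)} For every such body,
\[
\liminf_{R\to+\infty}\left\{\log^{1/(2d)}(R)\,\Delta(R)\right\}<+\infty.
\]
For the unit ball this holds with the exponent $1/4$ in place of $1/(2d)$.

\textbf{(2)} There is such a body, with real analytic boundary, for which
\[
\liminf_{R\to+\infty}\left\{\log^{1/(2d)}(R)\,\Delta(R)\right\}>0.
\]

\textbf{(3)} Let $\omega$ be a positive function with $R^\varepsilon\omega(R)\to+\infty$ for every $\varepsilon>0$. Then there is such a body for which
\[
\liminf_{R\to+\infty}\left\{\Delta(R)/\omega(R)\right\}=0.
\]
\end{theorem}

\begin{proof}
Now $W=2h$, $\mathcal K(\xi)=\mathcal K(-\xi)$, and $(d-1)/4$ is an integer. By Theorem \ref{Asymptotic},
\[
\Delta(R)^2\leqslant C\sum_{n\neq0}|n|^{-d-1}\Vert RW(n)\Vert^2+CR^{-2}.
\]
Splitting the sum at $|n|=M$ we see that, for $R\geqslant M\geqslant1$,
\begin{equation}\label{Dip}
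\Vert RW(n)\Vert\leqslant\frac{2|n|}M\ \text{ for }0<|n|\leqslant M\qquad\Longrightarrow\qquad\Delta(R)^2\leqslant\frac CM.
\end{equation}

In order to prove point (1), let $M$ be a large integer. For each $n$ with $0<|n|\leqslant M$ divide $\R/\Z$ into $\lceil M/|n|\rceil$ equal arcs. The number of products of these arcs is
\[
B\leqslant\prod_{0<|n|\leqslant M}\frac{2M}{|n|}\leqslant e^{CM^d},
\]
as one sees by grouping the points $n$ into dyadic shells. Two of the vectors $(jMW(n))_n$, $j=0,1,\dots,B$, lie modulo $1$ in the same product. Taking their difference we find $R$ with $M\leqslant R\leqslant MB$ that satisfies the assumption in \eqref{Dip}. Since $M\geqslant c\log^{1/d}(R)$, the first claim follows. For the ball only the numbers $2\sqrt k$, $1\leqslant k\leqslant M^2$, have to be considered. Then $B\leqslant\prod_{k\leqslant M^2}(2M/\sqrt k)\leqslant e^{CM^2}$, and $M\geqslant c\log^{1/2}(R)$.

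For the other two points we perturb the ball. If $\varphi$ is an even smooth function on the unit sphere with sufficiently small $C^2$ norm, then $|\xi|(1+\varphi(\xi/|\xi|))$ is the support function of a body of the kind considered, and the boundary is analytic if $\varphi$ is. Let $\mathcal V$ contain one vector from each pair $\pm v$ of primitive vectors of $\Z^d$.

We prove point (2). For $v\in\mathcal V$ let $P_v(\xi)$ be the product of the squares of all the linear forms $s\xi_j-t\xi_i$, with $i<j$ and integers $|s|,|t|\leqslant|v|$, that do not vanish at $v$. There are at most $C|v|^2$ such forms. Hence
\[
P_v(v/|v|)\geqslant|v|^{-C|v|^2},\qquad|P_v(\zeta)|\leqslant(4|v|)^{C|v|^2}\quad(\zeta\in\mathbb C^d,\ |\zeta|\leqslant2).
\]
If $v'\in\mathcal V$, $v'\neq v$ and $|v'|\leqslant|v|$, then one of the forms $v'_i\xi_j-v'_j\xi_i$ does not vanish at $v$, so that $P_v(v'/|v'|)=0$. Let $\tau_v$ be independent random variables, uniformly distributed in $[0,1]$, and take
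\[
\varphi=\varepsilon\sum_{v\in\mathcal V}\tau_ve^{-|v|^3}P_v.
\]
The series converges uniformly for $|\zeta|\leqslant2$, with a bound independent of the $\tau_v$. Thus, for a fixed small $\varepsilon>0$, it always defines an analytic body.

Let $M$ be a large integer, and let $N=N(M)$ be the number of $v\in\mathcal V$ with $|v|\leqslant M$, so that $cM^d\leqslant N\leqslant CM^d$. For these $v$ we have $W(v)=a_v\tau_v+Z_v$, where $a_v\geqslant e^{-2M^3}$ is not random and $Z_v$ depends only on the $\tau_{v'}$ with $|v'|<|v|$. Order the vectors by increasing length, and let $\delta=e^{-6}/4$. If $R\geqslant e^{2M^3}$, then $Ra_v\geqslant1$. Hence, conditionally on the previous variables, $\Vert RW(v)\Vert\leqslant\delta$ has probability at most $4\delta$. The probability that this inequality holds for at least $N/2$ of the vectors is therefore at most $2^N(4\delta)^{N/2}\leqslant e^{-2N}$. We sum over the multiples $R$ of $M^{-2}$ in $[e^{2M^3},e^N]$, and then over $M$. By the Borel--Cantelli lemma there is a body such that, for every large $M$ and all these $R$, more than $N/2$ of the vectors satisfy $\Vert RW(v)\Vert>\delta$.

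Given a large $R$, let $M$ be the least integer with $N(M)\geqslant1+\log R$. Then $M^d$ is comparable to $\log R$, and $R\geqslant e^{2M^3}$ because $d\geqslant5$. Rounding $R$ up to a multiple of $M^{-2}$ changes $RW(v)$ by at most $C/M\leqslant\delta/2$ when $|v|\leqslant M$. Hence \eqref{Below} gives
\[
\Delta(R)^2\geqslant cNM^{-d-1}-CR^{-2}\geqslant c\log^{-1/d}(R).
\]

Finally we prove point (3). Let $h_0(\xi)=|\xi|$, and assume that an even function $h_{j-1}$, homogeneous of degree one, has been defined. Let $R_j$ be large and $M_j=R_j^{1/(4j+4)}$. For $v\in\mathcal V$ with $|v|\leqslant M_j$ choose $t_v$ such that $|t_v|\leqslant1/R_j$ and
\[
2R_j\left(h_{j-1}(v)+t_v|v|\right)\in\Z.
\]
The points $\pm v/|v|$ have mutual distances at least $M_j^{-2}$. Adding bump functions with disjoint supports, we obtain an even smooth function $\varphi_j$ on the sphere with
\[
\varphi_j(\pm v/|v|)=t_v,\qquad|\varphi_j|\leqslant R_j^{-1},\qquad\Vert\varphi_j\Vert_{C^{j+1}}\leqslant C(j,d)M_j^{2j+2}R_j^{-1}=C(j,d)R_j^{-1/2}.
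\]
Set $h_j(\xi)=h_{j-1}(\xi)+|\xi|\varphi_j(\xi/|\xi|)$. By homogeneity, $2R_jh_j(n)\in\Z$ for $0<|n|\leqslant M_j$. We take $R_j$ so large that $C(j,d)R_j^{-1/2}\leqslant\varepsilon2^{-j}$, $M_j^{-1/2}\leqslant\omega(R_j)/j$ and, for $j\geqslant2$, $R_j\geqslant2R_{j-1}^2$. If $\varepsilon$ is small, $h=\lim h_j$ is the support function of a smooth body, and $|h(n)-h_j(n)|\leqslant|n|R_j^{-2}$. Hence $\Vert R_jW(n)\Vert\leqslant2|n|/R_j$ for $0<|n|\leqslant M_j$, and \eqref{Dip} gives $\Delta(R_j)\leqslant C\omega(R_j)/j$.
\end{proof}

In particular, for $d\geqslant5$ with $d\equiv1\pmod4$, the variance of the number of points of $\Z^d$ in a randomly translated ball of radius $R$ is at least $cR^{d-1}\log^{-3}(R)$ for all large $R$, and at most $CR^{d-1}\log^{-1/2}(R)$ for some arbitrarily large $R$.

\bigskip

The same diophantine problem arises in the plane, when a convex polygon is rotated as well as translated. Travaglini and Tupputi \cite{TT} proved that the $L^2$ discrepancy is at least $cR^{1/2}$, unless the polygon is inscribed in a circle and symmetric about its centre. For these exceptional polygons they showed that a power of $\log R$ is lost along a sequence of radii, and they obtained the lower bound $cR^{1/2-\varepsilon}$. Here too the loss is only logarithmic.

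\begin{corollary}
Let $\Omega$ be a convex polygon. For every sufficiently large $R$,
\[
\left\{\int_{SO(2)}\int_{\T^2}\left|\D(R\varrho(\Omega)-x)\right|^2dx\,d\varrho\right\}^{1/2}\geqslant cR^{1/2}\log^{-2}(R).
\]
\end{corollary}

\begin{proof}
By the result just quoted, we may assume that $\Omega$ is symmetric about the origin and inscribed in a circle centred there. Then two opposite sides are sides of a rectangle, and after a rotation they are $\{\pm w/2\}\times[-\ell/2,\ell/2]$. Let $\xi=r(\cos t,\sin t)$, with $r$ large and $|t|\leqslant1/(2\ell r)$. By the divergence theorem $\widehat{\chi_\Omega}(\xi)$ is a sum of integrals over the sides. Each of the other sides contributes $O(r^{-2})$, since its normal makes an angle bounded below with $\pm\xi$. Hence
\[
\widehat{\chi_\Omega}(\xi)=\frac{\cos t}{\pi r}\sin(\pi rw\cos t)\frac{\sin(\pi r\ell\sin t)}{\pi r\sin t}+O(r^{-2}).
\]
The last fraction is at least $2\ell/\pi$, and $rw\cos t=rw+O(r^{-1})$. It follows that
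\[
\int_0^{2\pi}\left|\widehat{\chi_\Omega}(r\cos t,r\sin t)\right|^2dt\geqslant cr^{-3}\Vert rw\Vert^2-Cr^{-5}.
\]
By Parseval's identity, the double integral in the statement is at least
\[
cR\sum_{n\in\Z^2\setminus\{0\}}|n|^{-3}\big\Vert Rw|n|\big\Vert^2-CR^{-1}.
\]
It remains to apply Corollary \ref{Width} (1) to a disc of diameter $w$, with $\beta=0$.
\end{proof}

\end{document}
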